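# Unconditional convergence of dynamic iteration for nonlinear port-Hamiltonian DAEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic iteration solves a coupled system by repeatedly integrating its subsystems. For differential-algebraic equations (DAEs) it can diverge on arbitrarily short intervals. Bartel, Günther, Jacob and Reis avoided this for linear port-Hamiltonian systems by monotone operator splitting. Nonlinear port-Hamiltonian systems are not monotone. We prove that passivity nevertheless suffices at index one: the relaxed wave iteration converges geometrically on every finite interval and from every initial guess, without convexity or global Lipschitz conditions. At index two passivity does not suffice, and convergence is governed by Kelvin's minimum energy principle. Its weak form is necessary for monotone convergence, and its strict form is sufficient under a regularity condition. As a consequence we obtain global convergence, including the constraint forces, for nonlinear multibody systems coupled by constraints.

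## 1. Introduction

Is there a modular iteration that converges for coupled physical systems because of their energy structure, with no stability condition to check? The best previous answers known to me are the following.

* **Classical iteration.** Waveform relaxation [3] for DAEs needs a contraction condition, which can be enforced by problem-dependent preconditioning [4]. Recent results for higher-index circuits assume a topological condition and a short interval [5].
* **Linear port-Hamiltonian systems.** Bartel, Günther, Jacob and Reis [1] prove monotone convergence of a Lions–Mercier iteration. Convergence of all variables needs a rank condition, which excludes holonomic constraints. They leave open the improvement of the rates. An infinite-dimensional linear version is in [2].
* **Nonlinear splitting.** The method extends to monotone dynamic operators [6]. A single nonlinear capacitor can destroy this property. Qu, Wu and Chaffey [7] treat such compositions under gain or strong monotonicity conditions. Wei et al. [8] iterate in wave variables within one discrete time step, assuming firmly nonexpansive port maps.
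* **Mechanics.** Related updates occur in sequential regularization [9], with estimates in a small parameter, and in Arimoto's learning control of robots [10].

We answer the question for nonlinear port-Hamiltonian systems with state-dependent structure and nonconvex energy. The iteration is the relaxed form of the Lions–Mercier scheme [11] used in [1], applied at the ports. What is new is its convergence theory, Theorems 1–5.

The main step is to construct a global relative energy from a nonconvex Hamiltonian. It draws on relative entropy [12], the admissible functions of Dirac geometry [13], and augmented Lagrangians [14]. Summing energy estimates over the iterates is standard; see, for example, [1, 15]. The two-sweep average in Theorem 1(b) is borrowed from linear quantum simulation [16].

## 2. Setting and results

Fix $T>0$ and an initial state $x_0\in\mathbb R^n$. We write $\|\cdot\|$ for the norm of $L^2(0,T)$, and $\|g\|_\omega^2=\int_0^T\omega|g|^2dt$. A map $F(t,z)$ is *regular* if it is measurable in $t$ and, on bounded sets of $z$, is bounded and Lipschitz in $z$ uniformly in $t$. Throughout,
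$$H\in C^3(\mathbb R^n),\qquad H\ge1,\qquad H(x)\to\infty\ \text{ as }|x|\to\infty .$$

### The iteration

Stack the subsystems as
$$
\binom{\dot x}{0}=(J(x)-R(x))\binom{\nabla H(x)}{w}+B(x)u+s(t,x),\qquad
y=B(x)^\top\binom{\nabla H(x)}{w}. \tag{1}
$$
Here $J=-J^\top$, $R=R^\top\ge0$, all coefficients are regular, and $w$ contains the algebraic variables. In applications (1) consists of independent blocks, one for each subsystem.

The incoming and outgoing *waves* are $a=(u+y)/2$ and $b=(u-y)/2$. Thus $\langle u,y\rangle=|a|^2-|b|^2$. Other port impedances are obtained by rescaling $B$. The interconnection is
$$r:=a-Pb=0,\qquad P\text{ a matrix of norm at most }1 .$$
Every maximal linear relation with $\langle u,y\rangle\le0$ has this form. This includes all constant power-conserving couplings.

Choose $\theta\in(0,1)$ and $a^0\in L^2$. In sweep $k$, solve the subsystems independently on $[0,T]$ with incoming wave $a^k$. Then put
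$$a^{k+1}=a^k-\theta r^k=(1-\theta)a^k+\theta Pb^k. \tag{2}$$

### The structure used

Freeze $(t,x)$ in (1), and replace $\nabla H(x)$ and $\dot x$ by free vectors $e$ and $\xi$. Let $\Sigma(t,x)$ be the resulting set of tuples $(e,\xi,a,r)$. For the difference of two such tuples, (1) gives $\langle\Delta e,\Delta\xi\rangle\le\langle\Delta u,\Delta y\rangle$. Hence
$$\langle\Delta e,\Delta\xi\rangle\le|\Delta a|^2-|\Delta a-\Delta r|^2=2\langle\Delta a,\Delta r\rangle-|\Delta r|^2. \tag{Mon}$$
This concerns one frozen state. It does not make the dynamics monotone.

From now on, $\Sigma$ may be **any** family of sets satisfying (Mon). This also allows nonlinear and set-valued monotone resistors.

A *trajectory* is a triple $(x,a,r)$ with $x$ absolutely continuous, $x(0)=x_0$, $a,r\in L^2$, and $(\nabla H(x),\dot x,a,r)\in\Sigma(t,x)$ almost everywhere. A *solution* $(\bar x,\bar a)$ is a trajectory with $r=0$.

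Passivity, with an allowance for sources, means that for some $\gamma\ge0$,
$$\langle\nabla H(x),\xi\rangle\le2\langle a,r\rangle-|r|^2+\gamma\,(H(x)+|r|)\quad\text{if }(\nabla H(x),\xi,a,r)\in\Sigma(t,x). \tag{Pas}$$
For (1) this is automatic when $s=0$. It also holds when $s=(s_1,0)$ and $\langle\nabla H,s_1\rangle\le\gamma H$.

We call $\Sigma$ *explicit* if $(\nabla H(x),\xi,a,r)\in\Sigma(t,x)$ is equivalent to
$$\xi=f(t,x)+G(x)a,\qquad r=r_0(t,x)+D(x)a, \tag{3}$$
with regular coefficients. In that case (Pas) gives $\frac d{dt}H\le\gamma H+(|a|+\gamma/2)^2$, which excludes blow-up. So each $a\in L^2$ determines exactly one trajectory.

**Definition.** The iteration *converges unconditionally* to a solution $(\bar x,\bar a)$ if, for every $\theta\in(0,1)$, there is a continuous weight $\omega>0$ on $[0,T]$ such that every sequence of trajectories obeying (2) satisfies:

* **(C1)** $\|a^{k+1}-\bar a\|_\omega\le\|a^k-\bar a\|_\omega$ for all $k$;
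* **(C2)** $x^k\to\bar x$ uniformly, and $\sum_k(\|x^k-\bar x\|^2+\|r^k\|^2)<\infty$.

The weight is independent of the initial guess, and the algorithm does not use it.

### Index one

The coupled system (1) has *index one* if, for every $x$, the second block row of (1) and the equation $r=0$ form an invertible linear system for $(w,u)$.

**Theorem 1.** Let the coupled system (1) have index one and satisfy (Pas).

(a) The solution and the iterates exist and are unique, and the iteration converges unconditionally. Moreover,
$$\|x^k-\bar x\|_{H^1}+\|w^k-\bar w\|+\|u^k-\bar u\|\le C\kappa^k\|a^0-\bar a\|,\qquad\kappa<1 .$$

(b) Suppose that $w$ is absent and the coupling is $u=-Ky$, with $K^\top=-K$ and $K^2=-I$. This is the case for paired ports $u_1=y_2$, $u_2=-y_1$. Let $\Phi(a)=Pb$ denote one sweep. Then $a^{k+1}=\frac12(a^k+\Phi(\Phi(a^k)))$ satisfies (C1) for a suitable weight, and
$$\|a^k-\bar a\|\le\frac{(CT)^k}{k!}\,\|a^0-\bar a\| .$$

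The constants $C$ and $\kappa$ are uniform for $a^0$ in bounded sets.

Even for ordinary differential equations, Jacobi iteration can diverge under these hypotheses (Example A).

### The minimum energy criterion

At higher index, constraint forces can move the state without entering the residual. For explicit $\Sigma$, an *impulse* is a solution on $0\le\sigma\le1$ of
$$dx/d\sigma=G(x)\nu(\sigma,x),\qquad\text{where $\nu$ is regular and }D(x)\nu(\sigma,x)\equiv0 .$$

The next conditions involve a map $\pi\in C^3(\mathbb R^n,\mathbb R^l)$, with Jacobian $\pi'$. It should be thought of as listing the quantities that impulses cannot change. Given a solution and $\rho>0$, put
$$\mathcal T=\{(t,x):|\pi(x)-\pi(\bar x(t))|\le\rho\}.$$

**(K1) Regularity.** There are regular maps $X(t,x,\eta)$ and $A(t,x,\eta)$ such that, for $(t,x)\in\mathcal T$ and $\eta\in\mathbb R^l$,
$$(\pi'(x)^\top\eta,\,X,\,A,\,0)\in\Sigma(t,x),\qquad\langle\nabla H(x)-\pi'(x)^\top\eta,X\rangle+|A|^2\le CH(x).$$
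Here $C$ is uniform for bounded $\eta$. Further, there is a Lipschitz function $\bar\eta(t)$ with
$$\nabla H(\bar x)=\pi'(\bar x)^\top\bar\eta,\qquad\dot{\bar x}=X(t,\bar x,\bar\eta),\qquad\bar a=A(t,\bar x,\bar\eta).$$

**(K2) Minimum energy.** For every $t$, the point $\bar x(t)$ is the unique minimizer of $H$ on the fibre $\{x:\pi(x)=\pi(\bar x(t))\}$. The Hessian of $H-\langle\bar\eta(t),\pi\rangle$ at $\bar x(t)$ is positive definite on $\ker\pi'(\bar x(t))$.

**Theorem 2.** Assume (Pas), and let $(\bar x,\bar a)$ be a solution.

(a) If (K1) and (K2) hold for some $\pi$ and $\rho$, the iteration converges unconditionally.

(b) Let $\Sigma$ be explicit and $\bar a$ bounded. Suppose that (C1) holds for all $a^0$, for one $\theta$ and one continuous positive weight. Then, for every $t_0<T$, no impulse starting at $\bar x(t_0)$ ends at a state of lower energy.

In Theorem 1, Theorem 3 and Example B, the fibres through the solution are exactly the sets reachable by impulses. Example B shows that a strict *local* minimum in (K2) is not enough for convergence.

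### Constrained mechanical systems

Let $H=\frac12p^\top M(q)^{-1}p+U(q)$, and consider
$$\dot q=M(q)^{-1}p,\qquad\dot p=-\nabla_qH+F(t,q,p)+B(q)u,\qquad y=B(q)^\top\dot q. \tag{4}$$
Assume that $M,U,B$ are $C^3$, that $M$ is symmetric positive definite, and that $1\le U(q)\to\infty$ as $|q|\to\infty$. Let $F$ be regular, with $\langle M^{-1}p,F\rangle\le\gamma H$, and with $|F|\le C(1+|p|^2)$ for bounded $q$. If $M^{-1}$ is bounded, periodic and linear potentials can be accommodated by adding $|q|^2+\text{const}$ to $U$ and $2q$ to $F$.

The coupling is $N^\top y=0$, $u=N\lambda$, where $N$ has orthonormal columns. With $\Gamma(q)=B(q)N$, this is the constraint $\Gamma(q)^\top\dot q=0$ with multiplier $\lambda$. It may be holonomic or nonholonomic.

**Theorem 3.** Suppose that $\Gamma(\bar q(t))$ has full column rank along a solution. Then the iterates exist and are unique, and the iteration converges unconditionally. Moreover, $x^k\to\bar x$ in $H^1$, and the constraint forces converge: $u^k\to\bar u$ in $L^2$.

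There is no condition on mass ratios, and no rank condition away from the solution.

### Nonsmooth networks and non-iterative coupling

**Theorem 4.** Let $\Sigma$ be independent of $x$. Suppose that $\nabla^2H$ is positive definite everywhere and $|\nabla H|\le CH$. Then the iteration converges unconditionally to any solution.

No index condition appears here. The theorem allows circuits with nonlinear capacitors and inductors, ideal diodes and ideal sources.

Classical theory also needs a condition for stable error propagation between time windows [4]. With waves, one sweep per window is enough. Split $[0,T]$ into intervals $I_j=[jh,(j+1)h]$. Apply a constant wave $a_j$ on $I_j$, carry the state forward, and put
$$a_{j+1}=a_j-\frac\theta h\int_{I_j}r\,dt. \tag{5}$$

**Theorem 5.** Assume the hypotheses of Theorem 1, 2(a), 3 or 4, and let $\bar a$ have bounded variation. For any fixed $a_0$ and $\theta\in(0,1)$, trajectories obeying (5) satisfy $\sup_t|x-\bar x|\le C\sqrt h$.

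## 3. Relative energies

A *relative energy* for $(\bar x,\bar a)$ is a continuous function $V(t,x)$ with the following properties.

**(V1)** $V(t,\bar x(t))=0$ and $V\ge c\min\{1,|x-\bar x(t)|^2\}$ for some $c>0$. Also $V\to\infty$ as $|x|\to\infty$, uniformly in $t$.

**(V2)** For each $\vartheta\in(0,1)$ there is a nonnegative $\beta\in L^1(0,T)$ such that, along every trajectory, $V(t,x(t))$ is absolutely continuous and
$$\tfrac d{dt}V\le\beta V+2\langle a-\bar a,r\rangle-\vartheta|r|^2. \tag{6}$$

**Lemma 6.** If a relative energy exists, the iteration converges unconditionally. The states $x^k(t)$ are bounded uniformly in $k$, $t$ and bounded $a^0$. If $\bar a$ has bounded variation, the conclusion of Theorem 5 also holds.

*Proof.* Take $\vartheta=(1+\theta)/2$ and $\omega(t)=\exp(-\int_0^t(1+\beta))$. Write $V^k(t)=V(t,x^k(t))$. By (2),
$$2\theta\langle a^k-\bar a,r^k\rangle=|a^k-\bar a|^2-|a^{k+1}-\bar a|^2+\theta^2|r^k|^2 .$$
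Multiply (6) by $\theta\omega$ and integrate, using $V^k(0)=0$:
$$\theta\omega(t)V^k(t)+\int_0^t\omega\Big(|a^{k+1}-\bar a|^2+\theta V^k+\tfrac{\theta(1-\theta)}2|r^k|^2\Big)\le\int_0^t\omega|a^k-\bar a|^2. \tag{7}$$
This gives (C1) and, by (V1), the bound on $x^k$. It follows that $V^k\ge c'|x^k-\bar x|^2$. Summing (7) at $t=T$ gives the series in (C2). Gronwall's inequality in (6) gives
$$\sup_tV^k\le C\|a^k-\bar a\|\,\|r^k\|\to0,$$
so the states converge uniformly.

For (5), use (6) with $\vartheta=\theta$. On $I_j$ it reads
$$\theta\dot V+|a_j-\theta r-\bar a|^2\le\beta\theta V+|a_j-\bar a|^2 .$$
Put $E_j=\theta V|_{t=jh}+\int_{I_j}|a_j-\bar a|^2$. By Gronwall's inequality, for $t\in I_j$,
$$\theta V(t)+\int_{jh}^t|a_j-\theta r-\bar a|^2\le E_j\exp\int_{I_j}\beta. \tag{8}$$
The mean of $a_j-\theta r$ over $I_j$ is $a_{j+1}$. Comparing $\bar a$ on $I_{j+1}$ with its mean over $I_j$, we get
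$$\|a_{j+1}-\bar a\|_{L^2(I_{j+1})}\le\|a_j-\theta r-\bar a\|_{L^2(I_j)}+\sqrt h\,v_j,$$
where $v_j$ is the variation of $\bar a$ on $I_j\cup I_{j+1}$. Therefore
$$\sqrt{E_{j+1}}\le\sqrt{E_j}\,\exp\Big(\tfrac12\int_{I_j}\beta\Big)+\sqrt h\,v_j .$$
Since $E_0=O(h)$ and $\sum v_j\le2\operatorname{Var}\bar a$, all $E_j$ are $O(h)$ uniformly. Now apply (8) and (V1). ∎

Each convergence proof below constructs a relative energy. Theorem 5 therefore follows with them.

## 4. Proof of Theorem 2

### Sufficiency

By (K1), $\bar x$ is Lipschitz and $\bar a$ is bounded. Choose a smooth cutoff $\chi:\mathbb R^l\to[0,1]$ that equals $1$ near $0$ and vanishes for $|z|\ge\rho$. For $\Lambda\ge0$ define
$$\psi(t,z)=\chi(z)\langle\bar\eta(t),z\rangle-\Lambda\big(\chi(z)|z|^2+1-\chi(z)\big),$$
$$V(t,x)=H(x)-H(\bar x(t))-\psi(t,z),\qquad z=\pi(x)-\pi(\bar x(t)).$$
The function $V$ is nondecreasing in $\Lambda$. It is a $C^3$ function of $(x,\bar x(t),\bar\eta(t))$, so the chain rule applies almost everywhere along trajectories. Writing $\nabla$ for the gradient in $x$, we have
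$$V(t,\bar x(t))=0,\qquad\nabla V(t,\bar x(t))=0. \tag{9}$$

**Step 1: choice of $\Lambda$.** We use twice the following consequence of compactness. If a nondecreasing family of continuous functions on a compact set is eventually positive at each point, then one member is positive everywhere.

At $\bar x(t)$ the Hessian of $V$ is
$$\nabla^2(H-\langle\bar\eta,\pi\rangle)+2\Lambda\,\pi'^\top\pi' .$$
Apply the compactness statement to its quadratic form on $[0,T]\times S^{n-1}$. By (K2), the Hessian is uniformly positive definite for some $\Lambda_0$. So there are $c,\delta>0$ such that, for all $\Lambda\ge\Lambda_0$,
$$V\ge c|x-\bar x(t)|^2\qquad\text{if }|x-\bar x(t)|\le\delta. \tag{10}$$

Next, $V\ge H-C_0$ with $C_0$ independent of $\Lambda$. Thus $V\ge H/2$ where $H\ge2C_0$. Consider the compact set where $H(x)\le2C_0$ and $|x-\bar x(t)|\ge\delta$. At its points with $z=0$, condition (K2) gives $V>0$. At its other points, $V\to\infty$ as $\Lambda\to\infty$. We can therefore fix $\Lambda\ge\Lambda_0$ and decrease $c$ so that
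$$V\ge cH(x)\qquad\text{if }|x-\bar x(t)|\ge\delta. \tag{11}$$
This proves (V1). We now fix $\vartheta\in(0,1)$ and verify (6) with a constant $\beta$.

**Step 2: times with $(t,x(t))\in\mathcal T$.** Put $\eta=\nabla_z\psi(t,z)$. This is bounded, and $\nabla V=\nabla H-\pi'^\top\eta$. Apply (Mon) to the tuples $(\nabla H,\dot x,a,r)$ and $(\pi'^\top\eta,X,A,0)$. Both belong to $\Sigma(t,x)$ at the *same* state $x$. We obtain
$$\langle\nabla V,\dot x-X\rangle\le2\langle a-A,r\rangle-|r|^2 .$$
By Young's inequality,
$$\tfrac d{dt}V\le Q+2\langle a-\bar a,r\rangle-\vartheta|r|^2,\qquad Q:=\partial_tV+\langle\nabla V,X\rangle+\frac{|A-\bar a|^2}{1-\vartheta}.$$
We must show that $Q\le\beta V$.

Suppose that $|x-\bar x|\ge\delta$. The derivative $\partial_tV$ is bounded, so (K1) gives $Q\le CH$. Now use (11).

Suppose that $|x-\bar x|\le\delta$. Then $\eta-\bar\eta$, $X-\dot{\bar x}$, $A-\bar a$ and $\nabla V$ are all $O(|x-\bar x|)$. Hence
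$$Q=W(x)+O(|x-\bar x|^2),\qquad W(x):=\partial_tV(t,x)+\langle\nabla V(t,x),\dot{\bar x}(t)\rangle .$$
Differentiating the two identities (9) in $t$ gives $W(\bar x)=0$ and $\nabla W(\bar x)=0$. The second derivatives of $W$ are bounded on this ball, uniformly for almost all $t$. Thus $Q\le C|x-\bar x|^2$, and (10) applies.

**Step 3: times with $(t,x(t))\notin\mathcal T$.** Here $V=H(x)-H(\bar x)+\Lambda$. The distance $|x-\bar x(t)|$ is bounded below, so (10) and (11) give $H\le CV$. By (Pas),
$$
\begin{aligned}
\tfrac d{dt}V&\le C+\gamma H+2\langle a-\bar a,r\rangle+(2|\bar a|+\gamma)|r|-|r|^2\\
&\le C'H+2\langle a-\bar a,r\rangle-\vartheta|r|^2 .
\end{aligned}
$$
This proves (V2), and Lemma 6 gives part (a).

### Necessity

Let $D(x)\nu=0$. Replacing $a$ by $a+\mu\nu$ in (3) leaves $r$ unchanged. Letting $\mu\to\pm\infty$ in (Pas) shows that
$$\langle\nabla H,G\nu\rangle=2\langle\nu,r\rangle. \tag{12}$$

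Take an impulse from $\bar x(t_0)$ to $x_1$, and let $I=[t_0,t_0+\varepsilon]$. Define a trajectory $(x,a^0,r)$ by setting $a^0=\bar a$ outside $I$ and
$$a^0=\bar a+\varepsilon^{-1}\nu\big((t-t_0)/\varepsilon,\,x(t)\big)\qquad\text{on }I .$$
In the time $\sigma=(t-t_0)/\varepsilon$, the state equation is an $O(\varepsilon)$ perturbation of the impulse equation. For small $\varepsilon$ its solution therefore exists on $I$, is uniformly bounded there, and ends at $x_1+O(\varepsilon)$. The residual is also uniformly bounded on $I$.

By (12), on $I$ we have
$$|a^1-\bar a|^2-|a^0-\bar a|^2=-2\theta\varepsilon^{-1}\langle\nu,r\rangle+\theta^2|r|^2=-\theta\tfrac d{dt}H(x)+O(1).$$
Outside $I$ the left side is nonnegative. Since $|\frac d{dt}H|\le C/\varepsilon$ on $I$ and $\omega$ is continuous,
$$\liminf_{\varepsilon\to0}\big(\|a^1-\bar a\|_\omega^2-\|a^0-\bar a\|_\omega^2\big)\ge\theta\,\omega(t_0)\big(H(\bar x(t_0))-H(x_1)\big).$$
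So (C1) forces $H(x_1)\ge H(\bar x(t_0))$. ∎

## 5. Proof of Theorem 1

**(a)** A sweep determines $(w,u)$ from a square linear system: the second block row of (1), together with $u+y=2a$. Consider its homogeneous version, with $e=0$, $s=0$ and $a=0$. There (Mon) gives $0\le-|r|^2$. Hence $r=0$, and index one gives $(w,u)=0$.

The square system is therefore invertible. So $w$ and $u$ are affine in $a$ with regular coefficients. Thus $\Sigma$ is explicit, and the iterates exist and are unique.

The matrix $D(x)$ is also invertible. Indeed, $D(x)a=0$ produces a homogeneous solution with $r=0$, which forces $(w,u)=0$ and $a=0$. The coupled system thus reduces to a regular ordinary differential equation with $\frac d{dt}H\le\gamma H$. It has a unique solution on $[0,T]$.

Apply Theorem 2(a) with $\pi(x)=x$, $\rho=1$ and $\bar\eta=\nabla H(\bar x)$. Index one provides $X$ and $A$ for every $e=\eta$. The bound in (K1) holds because $\mathcal T$ is compact. Condition (K2) is trivial because the fibres are points and $\ker\pi'=0$. This proves unconditional convergence.

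The states stay in a compact set, on which $D^{-1}$ is bounded. Since $r_0(t,\bar x)+D(\bar x)\bar a=0$, equation (3) gives
$$|a^k-\bar a|\le C(|r^k|+|x^k-\bar x|).$$
Inserting this in (7) yields $\|a^{k+1}-\bar a\|_\omega\le\kappa\|a^k-\bar a\|_\omega$ with $\kappa<1$. Inequality (7) also gives $\|x^k-\bar x\|\le C\|a^k-\bar a\|$. Finally, the errors in $\dot x$, $w$ and $u$ are bounded pointwise by $C(|x^k-\bar x|+|a^k-\bar a|)$.

**(b)** Here $P=K$ is orthogonal and $\Phi(a)=K(a-y)$. Mark the variables of the second sweep with tildes. Then
$$\Phi(\Phi(a))=-a+y-K\tilde y,\qquad\text{so}\qquad a^{k+1}=\tfrac12(y^k-K\tilde y^k). \tag{13}$$

Regard the two sweeps as one system. Its state is $(x,\tilde x)$, its Hamiltonian is $H(x)+H(\tilde x)$, its input is $a$, and its residual is $r+\tilde r$. Since $\tilde a=a-r$, the two inequalities (Mon) add up to (Mon) for this system.

For one sweep,
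$$\langle\nabla H,\xi\rangle=|a|^2-|a-r|^2+\langle\nabla H,s-R\nabla H\rangle .$$
Taking $r=0$ in (Pas) shows that the last term is at most $\gamma H$. Adding the two identities gives (Pas) for the doubled system.

The doubled residual is $2a-y+K\tilde y$. Setting it to zero determines $a$ as a regular function of the states and of arbitrary $(e,\tilde e)$. So Theorem 2(a) applies to the solution $((\bar x,\bar x),\bar a)$, with $\pi$ the identity and $\theta=\frac12$. This gives (C1), and by Lemma 6 all states $x^k,\tilde x^k$ lie in one compact set.

On that set the coefficients are Lipschitz. Gronwall's inequality, applied to each sweep in turn, gives
$$|x^k(t)-\bar x(t)|+|\tilde x^k(t)-\bar x(t)|\le C\int_0^t|a^k-\bar a| .$$
The outputs depend only on the states. So (13) gives $|a^{k+1}(t)-\bar a(t)|\le C\int_0^t|a^k-\bar a|$. Iterating bounds $|a^k-\bar a|$ by the convolution of $|a^0-\bar a|$ with $C^kt^{k-1}/(k-1)!$. Young's convolution inequality completes the proof. ∎

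## 6. Proof of Theorem 3

System (4) has the form (1), satisfies (Pas), and is explicit because $u=2a-y$. The coupling has $P=2NN^\top-I$, so
$$r=NN^\top y+(I-NN^\top)u. \tag{14}$$
Put $\zeta=N^\top r=\Gamma(q)^\top M(q)^{-1}p$. Along any trajectory,
$$\dot\zeta=g(t,x)+(\Gamma^\top M^{-1}B)(q)\,u \tag{15}$$
with a regular function $g$. Let $L(t)=(\Gamma^\top M^{-1}\Gamma)(\bar q(t))$, which is Lipschitz and uniformly positive definite. On the solution $\zeta=0$, so $L\bar\lambda=-g(t,\bar x)$. Hence $\bar u$ is bounded and $\bar x$ is Lipschitz.

### Convergence of the states

Choose $\rho$ so that $\Gamma$ has full column rank within distance $2\rho$ of $\bar q([0,T])$. Using a cutoff, choose a $C^3$ matrix function $\Pi(q)$ that equals the orthogonal projector onto $\ker\Gamma(q)^\top$ within distance $\rho$. Set
$$\pi(q,p)=(q,\Pi(q)p).$$

For $\eta=(\eta_1,\eta_2)$, the vector $e=\pi'^\top\eta$ has components
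$$e_q=\eta_1+\nabla_q\langle\eta_2,\Pi(q)p\rangle,\qquad e_p=\Pi(q)^\top\eta_2 .$$
On $\mathcal T$ we have $\Gamma^\top e_p=0$. By (14), the choice $u=\bar u(t)$, $y=B^\top e_p$ therefore has residual zero. Accordingly, define
$$X=(e_p,\;-e_q+F+B\bar u),\qquad A=\tfrac12(\bar u+B^\top e_p).$$

On $\mathcal T$ the position $q$ is bounded. For bounded $\eta$ we have $e_p=O(1)$, $e_q=O(1+|p|)$ and $\nabla_qH=O(1+|p|^2)$. Hence
$$\langle\nabla H-e,X\rangle+|A|^2\le\langle M^{-1}p,F\rangle+C(1+|p|^2)\le C'H .$$
Take $\bar\eta_2=M(\bar q)^{-1}\bar p$, and choose $\bar\eta_1$ so that $e_q=\nabla_qH$ on the solution. Both are Lipschitz, and (K1) follows.

The fibre through $\bar x(t)$ is the affine space of points $(\bar q,\bar p+\Gamma(\bar q)\lambda)$, and its direction space is $\ker\pi'(\bar x(t))$. By the constraint, the energy on it is
$$H(\bar x)+\tfrac12\lambda^\top L\lambda .$$
This is Kelvin's minimum energy theorem, and it gives (K2). Theorem 2(a) now gives unconditional convergence.

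### Convergence of the forces

Let $\alpha^k=N^\top(a^k-\bar a)$. From (14) and $u=2a-y$,
$$u^k-\bar u=N(2\alpha^k-\zeta^k)+(I-NN^\top)r^k. \tag{16}$$
Since $r^k\to0$, it suffices to show that $\alpha^k\to0$ in $L^2$.

Subtract (15) for the solution from (15) for the iterate. Together with (2), this gives
$$\dot\zeta^k=L(2\alpha^k-\zeta^k)+d^k,\qquad\zeta^k(0)=0,\qquad\alpha^{k+1}=\alpha^k-\theta\zeta^k, \tag{17}$$
where
$$|d^k|\le C\big(|x^k-\bar x|+|r^k|+|q^k-\bar q|\,|u^k|\big).$$
The forces $u^k$ are bounded in $L^2$ by (C1) and the bound on the states. Integrating the equation for $q$ gives $\sup_t|q^k-\bar q|\le C\|x^k-\bar x\|$. Thus (C2) implies
$$\sum_k\|d^k\|^2<\infty. \tag{18}$$

We now treat (17) as a linear recursion with given sources. For any of its solutions, $E=\frac12\langle\zeta,L^{-1}\zeta\rangle$ satisfies
$$\dot E\le\mu E+2\langle\alpha,\zeta\rangle-|\zeta|^2+|d|^2,$$
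with $\mu$ depending only on $L$. Let $\|\cdot\|_*$ be the norm with weight $e^{-\mu t}$. Integrating gives
$$\|\alpha-\theta\zeta\|_*^2+\theta(1-\theta)\|\zeta\|_*^2\le\|\alpha\|_*^2+\theta\|d\|_*^2. \tag{19}$$

Let $S$ be the bounded linear map $\alpha\mapsto\zeta$ for $d=0$, and let $Z=I-\theta S$. By (19), $\|Z\|_*\le1$ and $Z^kS\alpha=SZ^k\alpha\to0$ for every $\alpha$. The range of $S$ is dense, since it contains every $C^1$ function vanishing at $0$. Hence $Z^k\to0$ strongly.

For $k\ge j$, the difference $\alpha^k-Z^{k-j}\alpha^j$ obeys (17) with the same sources, and it vanishes at $k=j$. By (19),
$$\limsup_{k\to\infty}\|\alpha^k\|_*^2\le\theta\sum_{i\ge j}\|d^i\|_*^2 .$$
Let $j\to\infty$ and use (18). Then (16) gives $u^k\to\bar u$ in $L^2$, and (4) gives $x^k\to\bar x$ in $H^1$. ∎

## 7. Proof of Theorem 4

Use the Bregman distance
$$V=H(x)-H(\bar x)-\langle\nabla H(\bar x),x-\bar x\rangle .$$
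We have $V\ge c|x-\bar x|^2$ for $|x-\bar x|\le1$. By convexity, $V\ge c|x-\bar x|$ for $|x-\bar x|\ge1$. So (V1) holds.

Along a trajectory,
$$\tfrac d{dt}V=\langle\nabla H(x)-\nabla H(\bar x),\dot x-\dot{\bar x}\rangle+\langle Y,\dot{\bar x}\rangle,$$
where
$$Y=\nabla H(x)-\nabla H(\bar x)-\nabla^2H(\bar x)(x-\bar x).$$
Since $\Sigma$ is independent of $x$, (Mon) bounds the first term by $2\langle a-\bar a,r\rangle-|r|^2$.

If $|x-\bar x|\le1$, then $|Y|\le C|x-\bar x|^2\le C'V$. Otherwise $H(x)\le CV$, and so $|Y|\le C(H(x)+|x-\bar x|)\le C'V$. Thus (6) holds with $\beta=C'|\dot{\bar x}|\in L^1$, and Lemma 6 applies. ∎

## 8. Two examples

**Example A (Jacobi iteration diverges where Theorem 1 applies).** Consider
$$\dot q=p^3,\qquad\dot p=-q^3,\qquad q(0)=p(0)=1 .$$
This consists of two lossless subsystems $\dot x_i=u_i$, $y_i=x_i^3$ with paired ports.

Start Jacobi iteration from the constant guess. Its iterates are polynomials of degree $m_k=(3^k-1)/2$. The moduli of their leading coefficients satisfy $c_0=1$ and $c_k=c_{k-1}^3/m_k$. Since $m_j\le4^{j-1}$ and $\sum_{j\ge1}(j-1)3^{-j}=\frac14$, we get $c_k\ge2^{-m_k-1/2}$. Chebyshev's bound for monic polynomials gives, for $k\ge1$,
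$$\max_{[0,T]}|q^k|\ge2c_k(T/4)^{m_k}\ge(T/8)^{m_k}.$$
For $T>8$, Jacobi iteration therefore diverges doubly exponentially in exact arithmetic. The iteration of Theorem 1(b) converges at a factorial rate for every $T$.

**Example B (passivity does not suffice at index two).** Short-circuit a nonlinear capacitor: $\dot x=u$, $y=\nabla H(x)$, with coupling $y=0$. Then $P=I$ and $r=\nabla H(x)$. Assume $\|\nabla^2H\|\le\ell$, and let $x_0$ be a nondegenerate local minimizer of $H$. The unique solution is $\bar x\equiv x_0$, $\bar a=0$.

If $x_0$ is the unique global minimizer, Theorem 2(a) applies with $\pi=0$, $X=0$ and $A=0$.

Suppose instead that $H(x_1)<H(x_0)$ for some $x_1$. We show that, for every $T>0$ and $\theta\in(0,1)$, the iteration fails for some initial guess. The iterates satisfy $\dot x^k=2a^k-\nabla H(x^k)$. So $v=x^{k+1}-x^k$ obeys $v(0)=0$ and
$$\dot v=-2\theta\nabla H(x^k)-\big(\nabla H(x^{k+1})-\nabla H(x^k)\big).$$
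Taylor's formula gives
$$2\theta\big(H(x^{k+1})-H(x^k)\big)\le-\langle\dot v,v\rangle+2\ell|v|^2=-\tfrac12e^{4\ell t}\tfrac d{dt}\big(e^{-4\ell t}|v|^2\big).$$
Hence
$$\mathcal J_k=\int_0^Te^{-4\ell t}\big(H(x^k)-H(x_0)\big)\,dt$$
is nonincreasing in $k$. Choose a smooth first iterate $x^0(\cdot)$ that moves quickly from $x_0$ to $x_1$ and stays there. It is produced by $a^0=\frac12(\dot x^0+\nabla H(x^0))$. If the transition is fast enough, then $\mathcal J_k\le\mathcal J_0<0$ for all $k$. So $x^k$ does not converge to $\bar x$, even in $L^2$.

## 9. Scope

The results concern finite-dimensional subsystems that are solved exactly. The weights and constants depend on $T$ and on the solution. For a general set-valued $\Sigma$, Theorems 2(a) and 4 apply whenever the sweeps are solvable. They assert convergence of the states and residuals, but not of the multipliers.

Theorem 3 gives no geometric rate, and none holds in general for the waves. In Example B with $H=1+x^2/2$, the error map is the identity minus a compact operator on $L^2$, so all its powers have norm at least one.
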